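\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ro}{\operatorname{RO}}
\newcommand{\crt}{\operatorname{Crit}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Sph}{\overline{\mathbb C}}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Decomposing the $C^*$-algebra of a rational map]{A short proof of the decomposition of the groupoid $C^*$-algebra of a rational map}
\author{Claude}
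\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thomsen's theorem, which decomposes the groupoid $C^*$-algebra of a rational map into extensions of familiar algebras. The proof uses neither $C^*$-correspondences nor dilations of endomorphisms. One argument gives stability for all five types of stable regions, and one computation with $2\times 2$ matrices covers the three types which are not rotations.
\end{abstract}

\maketitle

\section{Introduction and presentation of the result}

The orbit space of a non-invertible map is seldom a useful topological space, and one studies in its place the $C^*$-algebra of a groupoid which records how orbits merge. For local homeomorphisms this approach goes back to Renault, Deaconu and Anantharaman-Delaroche (\cite{Re}, \cite{De}, \cite{An}). A rational map $R$ of degree $D\geq 2$ on the Riemann sphere $\Sph$ has critical points, but Thomsen showed in \cite{Th2} that one still gets an \'etale groupoid $G$ by taking the invertible holomorphic germs $g$ which solve an equation $R^i\circ g=R^j$. In \cite{Th3} he determined the structure of its reduced $C^*$-algebra $C^*_r(R)$. Our aim is to reach his description by a shorter route.

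We need some notation to state it. We write $C^*_r(X)$ for the algebra of the reduction of $G$ to $X\subseteq\Sph$, and $J_R$ and $F_R$ for the Julia and Fatou sets. The $G$-orbit $\Ro(x)$ of a point $x$ is its \emph{restricted orbit}, and $E_R$ is the set of \emph{exposed} points, those for which $\Ro(x)$ is finite. The union of the restricted orbits of the critical and periodic points in $F_R$ is denoted by $\I$. The \emph{asymptotic valency} of $x$ is $v(x)=\lim_n\val(R^n,x)$, where $\val$ is the local degree. It is infinite exactly when $x$ lands on a cycle containing a critical point. Let $\K_x$ be the compact operators on $l^2(\Ro(x))$, let $\mathcal C$ be the Cantor set, and put
\[
Q_x=\begin{cases}
\mathbb C^{v(x)}\otimes\K_x & \text{if $x$ is not pre-periodic,}\\
\mathbb C^{v(x)}\otimes C(\T)\otimes\K_x & \text{if $x$ is pre-periodic and $v(x)<\infty$,}\\
C(\mathcal C)\otimes\K_x & \text{if $v(x)=\infty$.}
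\end{cases}
\]
If $Y$ is a finite union of restricted orbits, $Q(Y)$ is the direct sum of the $Q_x$, with one $x$ from each orbit. Finally, $\K=\K(l^2(\Z))$, $A_\theta$ is the rotation algebra, and $MT_d$ is the mapping torus of the Deaconu endomorphism of the Bunce-Deddens algebra of type $d^\infty$, recalled in Section \ref{lochom}. As in \cite{Th3}, \emph{purely infinite} means that each non-zero hereditary subalgebra contains an infinite projection.

\begin{thm}[Thomsen]\label{main}
Let $R$ be a rational map of degree $D\geq2$, and let $\Omega_1,\dots,\Omega_N$, $N\leq 2D-2$, be the stable regions of its Fatou set.
\begin{enumerate}
\item[a)] $C^*_r(F_R)=\bigoplus_{i=1}^NC^*_r(\Omega_i)$, and there is an extension
\[
0\to C^*_r(F_R)\to C^*_r(R)\to C^*_r(J_R)\to0 .
\]
\item[b)] $E_R$ has at most four elements, and there is an extension
\[
0\to C^*_r(J_R\setminus E_R)\to C^*_r(J_R)\to Q(J_R\cap E_R)\to0 .
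\]
The first two algebras are separable, purely infinite and nuclear, and they satisfy the universal coefficient theorem (UCT). The ideal is simple. The quotient is a finite, possibly empty, direct sum of algebras $M_n(\mathbb C)$ with $n\leq3$ and $C(\T)\otimes M_n(\mathbb C)$ with $n\leq4$.
\item[c)] For each stable region $\Omega$ the set $\Omega\cap\I$ is a finite union of restricted orbits, and there is an extension
\[
0\to\K\otimes M_\Omega\to C^*_r(\Omega)\to Q(\Omega\cap\I)\to0
\]
whose ideal is $C^*_r(\Omega\setminus\I)$, where $M_\Omega$ is given by the table
\[
\begin{array}{l|l|l}
\text{type of }\Omega & M_\Omega & \text{periodic orbits in }\Omega\\ \hline
\text{super-attractive} & MT_d & \text{one, critical}\\
\text{attractive} & C(\T^2) & \text{one, not critical}\\
\text{parabolic} & C(\T)\otimes C_0(\mathbb R) & \text{none}\\
\text{Siegel} & C_0(\mathbb R)\otimes A_\theta & \text{one, not critical}\\
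\text{Herman} & C_0(\mathbb R)\otimes A_\theta & \text{none.}
\end{array}
\]
Here $d$ is the product of the valencies along the periodic orbit, and $2\pi\theta$ is the angle of rotation.
\end{enumerate}
\end{thm}

By the last column, the Cantor set occurs in the quotient exactly for super-attractive regions, and the circle exactly for attractive and Siegel regions. The theorem collects Corollary 3.3, Proposition 4.1, Lemma 4.12 and Theorems 4.13, 5.10 and 5.12--5.15 of \cite{Th3}, in the numbering of the arXiv version. That paper also lists the primitive ideals and gives a six-term sequence in $K$-theory; we do not treat these further results. No result of \cite{Th3} is used in our proof.

The original proof is the only one known to us. Ours differs from it in four places.

First, nuclearity and the UCT are obtained in \cite{Th3} by realising a hereditary subalgebra as a Cuntz-Pimsner algebra. This requires showing that a suitable reduction of $G$ is generated in degrees zero and one, and a hypothesis of this kind is also present in the later general result \cite{RRS}. We observe instead that the crossed product by the gauge action is a limit of subhomogeneous algebras, because $R^i\circ g=\phi$ has at most $D^i$ solutions $g$. Takai duality then finishes the argument, as it does for graph algebras in the work of Kumjian and Pask (\cite{KP}). Groupoid amenability and Tu's theorem (\cite{Tu}) are not needed either.

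Second, we do not analyse the closed invariant sets. Simplicity comes from the fact that every infinite restricted orbit leaves the post-critical set. This fact, Lemma \ref{key}, is a version of the lemma on branch exceptional points in Section 2 of the paper \cite{KLR} by Kahn, Lyubich and Rempe. The count in its proof is also found in \cite{GPRR} and \cite{Th3}.

Third, the stability of $C^*_r(\Omega\setminus\I)$ is proved in \cite{Th3} by three different constructions, depending on the type of $\Omega$. We use one: move a given point into a disc on which all inverse branches are defined, and pull the disc back. The passage to a pre-image outside the post-critical set and the rotation domains occurs, for another purpose, in Section 3 of \cite{KLR}.

Fourth, $MT_d$ is reached in \cite{Th3} through a compactification, a dilation, a crossed product and a comparison of two mapping tori. We cut the groupoid down to two adjacent fundamental domains. The resulting algebra consists of paths of $2\times2$ matrices, and the rotation trick familiar from $K$-theory exhibits $MT_d$ as a full hereditary subalgebra. The case $d=1$ of the same computation settles the attractive and parabolic regions.

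Other steps follow Thomsen's ideas, in condensed form. These are the use of the gauge action for exactness, of repelling cycles for pure infiniteness and of the Hjelmborg-R{\o}rdam criterion for stability, and the passage to normal forms in the stable regions. The isotropy groups were first computed in \cite{Th2}. For other $C^*$-algebras attached to rational maps, see \cite{DM}, \cite{KW} and \cite{Hu}.

\section{\'Etale groupoids and $C^*$-algebras from maps}

\subsection{General tools}

Let $H$ be a second countable, locally compact, Hausdorff \'etale groupoid, with unit space $H^{(0)}$, range map $r$, source map $s$ and isotropy groups $\Is_x$. We use the basic properties of $C^*_r(H)$ freely, cf. \cite{Re} and \cite{Si}. It is separable, its elements are continuous functions on $H$, and $C_0(H^{(0)})$ contains an approximate unit for it. Open subgroupoids give subalgebras, open invariant sets give ideals, and restriction to a closed invariant set is a surjective $*$-homomorphism. If $f\in C_c(H)$ is non-zero at no more than $m$ points in each fibre of $r$ and of $s$, then
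\begin{equation}\label{norm}
\|f\|_\infty\leq\|f\|\leq m\|f\|_\infty .
\end{equation}

One calls $H$ \emph{essentially free} if the units with trivial isotropy are dense. It is \emph{locally contracting} if every non-empty open set of units contains an open set $W$ for which some open bisection $S$ satisfies $\overline W\subseteq s(S)$ and $r(S\overline W)\subsetneq W$. We quote the following general results.

\begin{enumerate}
\item[(T1)] If an open set $W\subseteq H^{(0)}$ meets every orbit, the algebra of the reduction $H_W$ is a full hereditary subalgebra of $C^*_r(H)$. A separable $C^*$-algebra is stably isomorphic to each of its full hereditary subalgebras (\cite{Br}).
\item[(T2)] Let $H$ be essentially free. If all orbits are dense, $C^*_r(H)$ is simple (\cite[Corollary 2.18]{Th1}). If $H$ is locally contracting, $C^*_r(H)$ is purely infinite (\cite[Proposition 2.4]{An}).
\item[(T3)] A separable $C^*$-algebra $A$ is stable, i.e. $A\simeq A\otimes\K$, if the elements $u^*u$ with $u^2=0$ are dense in its positive cone (\cite[Section 2]{HR}).
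\item[(T4)] The bootstrap class of \cite{RS} consists of separable nuclear algebras satisfying the UCT. It contains the separable type I algebras, and it is closed under countable inductive limits, crossed products by $\Z$ and stable isomorphism.
\item[(T5)] For a circle action on $A$ one has $(A\rtimes\T)\rtimes\Z\simeq A\otimes\K$. This is Takai duality (\cite[Section 7.9]{Pe}).
\end{enumerate}

\subsection{The groupoid of a local homeomorphism}\label{lochom}

A local homeomorphism $\beta:Z\to Z$ has the \'etale groupoid
\[
G_\beta=\{(x,i-j,y):\ i,j\geq0,\ \beta^i(x)=\beta^j(y)\},
\]
where $(x,k,y)(y,l,z)=(x,k+l,z)$, and the local branches of $\beta^{-i}\circ\beta^j$ give a base for the topology. Put $O=C^*_r(G_\beta)$, and let $O^{(k)}$ be the closure of the set of functions in $C_c(G_\beta)$ supported on the triples with middle entry $k$.

Suppose that $Z=\T$ and $\beta(\zeta)=\zeta^d$ with $d\geq1$, or that $Z=\mathbb R$, $\beta=\id$ and $d=1$. The function $V$ which equals $d^{-1/2}$ at the points $(\zeta,1,\beta(\zeta))$, and vanishes elsewhere, is an isometry in the multiplier algebra of $O$. The \emph{Deaconu endomorphism} of $O^{(0)}$ is $\widehat\beta(a)=VaV^*$, that is,
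\begin{equation}\label{deaconu}
\widehat\beta(a)(\zeta,0,\zeta')=d^{-1}a(\beta(\zeta),0,\beta(\zeta')).
\end{equation}
Its \emph{mapping torus} is
\[
MT(\beta)=\{m\in C([0,1],O^{(0)}):\ m(0)=\widehat\beta(m(1))\}.
\]
(The interval is oriented the other way in \cite{Th3}.) For $\beta(\zeta)=\zeta^d$ with $d\geq2$, the algebra $O^{(0)}$ is the Bunce-Deddens algebra of type $d^\infty$ by Example 3 of \cite{De}, and $MT(\beta)$ is by definition $MT_d$. For $\beta=\id$ we have $O^{(0)}=C_0(Z)$ and $\widehat\beta=\id$, so that
\begin{equation}\label{trivialtorus}
MT(\id)=C(\T)\otimes C_0(Z).
\end{equation}

\subsection{The groupoid of a rational map}

For $i,j\geq0$ let $G(i,j)$ be the set of germs $g$ of biholomorphic maps between open subsets of $\Sph$ such that $R^i\circ g=R^j$. The source $s(g)$ is the base point of the germ, and $r(g)$ is its image. Under composition,
\begin{equation}\label{rules}
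\begin{gathered}
G(i,j)G(j,k)\subseteq G(i,k),\qquad G(i,j)^{-1}=G(j,i),\\
G(i,j)\subseteq G(i+1,j+1).
\end{gathered}
\end{equation}
With the germ topology, $G=\bigcup_{i,j}G(i,j)$ is a second countable, locally compact, Hausdorff \'etale groupoid in which each $G(i,j)$ is open. If $g\in G(i,j)\cap G(i',j')$, then $R^{i'+j}=R^{i+j'}$, and $i-j=i'-j'$ by comparison of degrees. Thus $c(g)=i-j$ defines a continuous homomorphism $c:G\to\Z$. This is the groupoid of \cite{Th2} and \cite{Th3}, where $g$ is written $[r(g),c(g),g^{-1},s(g)]$.

A \emph{transfer} is a univalent map all of whose germs are in $G$; these germs form an open bisection. A set is \emph{invariant} if it is a union of restricted orbits. If $X$ is a relatively open subset of a locally compact invariant set, the reduction $G_X=r^{-1}(X)\cap s^{-1}(X)$ is \'etale. We put $C^*_r(X)=C^*_r(G_X)$ and $G_X(i,j)=G_X\cap G(i,j)$.

For a given coordinate at the image point, a holomorphic germ of valency $k$ is $z\mapsto z^k$ in a suitable coordinate at the base point. Therefore $G(i,j)$ contains an element with source $y$ and range $x$ if and only if
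\begin{equation}\label{criterion}
R^i(x)=R^j(y)\quad\text{and}\quad\val(R^i,x)=\val(R^j,y).
\end{equation}
In particular $v$ is constant on restricted orbits, and
\begin{equation}\label{forward}
\val(R^n,x)=1\ \Longrightarrow\ R^n(x)\in\Ro(x).
\end{equation}
We call $x$ \emph{pre-critical} if $v(x)>1$, i.e. if $R^n(x)$ is in the set $\crt$ of critical points for some $n\geq0$. Periodic points count as pre-periodic.

\begin{lemma}\label{count}
Let $\phi$ be a germ at $x$ of a holomorphic map into $\Sph$. At most $D^i$ elements $g\in s^{-1}(x)$ satisfy $R^i\circ g=\phi$.
\end{lemma}

\begin{proof}
Finitely many distinct solutions take distinct values at some point $z$ near $x$, and these values lie in $R^{-i}(\phi(z))$.
\end{proof}

\begin{lemma}\label{isotropy}
The group $\Is_x$ is trivial unless $x$ is pre-critical or pre-periodic. If $Y$ is a discrete set consisting of finitely many restricted orbits, then $C^*_r(Y)\simeq Q(Y)$.
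\end{lemma}

\begin{proof}
By the normal form $z\mapsto z^k$, the homomorphism $g\mapsto g'(x)$ maps $\Is_x\cap G(n,n)$ bijectively onto the $k$-th roots of unity, where $k=\val(R^n,x)$. Hence it identifies $\Is_x\cap\ker c$ with a group $\Lambda$ of roots of unity of order $v(x)$. It follows that $g\mapsto(g'(x),c(g))$ is injective on $\Is_x$. So $\Is_x$ is abelian, and $\Is_x\simeq\Lambda\times c(\Is_x)$ because $c(\Is_x)$ is free. By \eqref{criterion}, $c(\Is_x)\neq0$ exactly when $x$ lands on a cycle without critical points, i.e. when $x$ is pre-periodic and $v(x)<\infty$. This proves the first assertion.

The dual of $\Lambda$ has $v(x)$ points if $v(x)<\infty$. Otherwise it is an infinite metrisable profinite group, hence a Cantor set. Thus $Q_x\simeq C^*_r(\Is_x)\otimes\K_x$ in all cases. This is the algebra of a discrete orbit $\Ro(x)$, since choosing an arrow from $x$ to each point identifies $G_{\Ro(x)}$ with the product of $\Is_x$ and the pair groupoid on $\Ro(x)$.
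\end{proof}

\section{The Julia-Fatou extension}\label{jf}

Let $X$ be a locally compact invariant set and put $A=C^*_r(X)$. The \emph{gauge action} $\gamma$ of $\T$ on $A$ is given by $\gamma_\mu(f)(g)=\mu^{c(g)}f(g)$. Taking Fourier coefficients shows that the spectral subspace $A^{(k)}=\{a:\gamma_\mu(a)=\mu^ka\text{ for all }\mu\}$ is the closure of $C_c(G_X\cap c^{-1}(k))$.

\begin{lemma}\label{exact}
If $Y$ is a relatively closed invariant subset of $X$, restriction gives an exact sequence
\[
0\to C^*_r(X\setminus Y)\to C^*_r(X)\xrightarrow{\ \pi\ }C^*_r(Y)\to0 .
\]
\end{lemma}

\begin{proof}
We must show that $\ker\pi$ is contained in $I=C^*_r(X\setminus Y)$. By Lemma \ref{count} and \eqref{norm}, the norm of $A$ is equivalent to the supremum norm on $C_c(G_X(n,n))$. The closure of this subalgebra is therefore $C_n=C_0(G_X(n,n))$, and
\[
C_n\cap\ker\pi=C_0(G_{X\setminus Y}(n,n))\subseteq I .
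\]
The $C_n$ increase and have dense union in $A^{(0)}$, so the sets $C_n\cap\ker\pi$ have dense union in $A^{(0)}\cap\ker\pi$. Hence $\int_\T\gamma_\mu(a^*a)\,d\mu\in I$ for all $a\in\ker\pi$. Averaging over $\T$ is faithful on $A/I$, so $a\in I$.
\end{proof}

Taking $X=\Sph$ and $Y=J_R$ gives the extension in part a) of Theorem \ref{main}. The direct sum decomposition holds because the stable regions form a finite partition of $F_R$ into open invariant sets, cf. Section \ref{fatou}.

\section{The structure of $C^*_r(J_R)$}

We use the following classical facts, for which see \cite{Mi}. The map $R$ has $2D-2$ critical points, counted with multiplicity. The Julia set is non-empty and compact, has no isolated points, and satisfies $R^{-1}(J_R)=J_R$. It contains no critical cycle. The repelling periodic points are dense in $J_R$, and so is the backward orbit of each point of $J_R$.

\subsection{Pure infiniteness}

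\begin{prop}\label{pure}
$G_{J_R}$ is essentially free and locally contracting. Hence $C^*_r(J_R)$ and its non-zero ideals are purely infinite.
\end{prop}

\begin{proof}
By Lemma \ref{isotropy} only countably many points have non-trivial isotropy. The remaining points are dense in $J_R$ by Baire's theorem.

A non-empty open subset of $J_R$ contains a repelling periodic point. The local inverse of an iterate fixing this point is a transfer $\eta$. In a linearising coordinate, $\eta(z)=\mu z$ for $|z|<1$, where $0<|\mu|<1$, and we may assume that $J_R\cap\{|z|<1\}$ lies in the given open set. Choose $z_1\in J_R$ with $0<|z_1|<|\mu|$, and then $\rho$ with $|z_1|<\rho<|z_1|/|\mu|$. The set $W=J_R\cap\{|z|<\rho\}$ contains $z_1$, and $\eta(\overline W)\subseteq W\setminus\{z_1\}$. Now apply (T2).
\end{proof}

\subsection{Exposed points and the simple ideal}

Let $P=\bigcup_{n\geq1}R^n(\crt)$ be the post-critical set; no closure is taken. If $y\notin P$, no $R^n$ is branched over $y$, so by \eqref{forward}
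\begin{equation}\label{backward}
\#R^{-n}(y)=D^n\quad\text{and}\quad R^{-n}(y)\subseteq\Ro(y)\setminus P\quad\text{for all }n .
\end{equation}

\begin{lemma}\label{key}
A point $x$ is exposed if and only if $\Ro(x)\subseteq P$. There are at most four exposed points, and at most three if one of them is critical.
\end{lemma}

\begin{proof}
Put $E=\{x:\Ro(x)\subseteq P\}$. This set is invariant, and it contains $E_R$ by \eqref{backward}. It suffices to prove the two bounds for $E$, since a finite invariant set is contained in $E_R$.

For $a\in E$ let $S_a$ be the set of $y$ such that $R^n(y)=a$ and $\val(R^n,y)=1$ for some $n\geq0$. Then $a\in S_a\subseteq E\subseteq P$ and $R^{-1}(S_a)\subseteq S_a\cup\crt$. The forward orbit of a critical point either is finite or passes through $a$ at most once. In both cases only finitely many of its points land on $a$, so $S_a$ is finite. Consequently every finite subset of $E$ lies in a finite set $S$ with $R^{-1}(S)\subseteq S\cup\crt$. For such a set,
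\begin{align*}
D\,\#S&=\#R^{-1}(S)+\sum_{y\in R^{-1}(S)}(\val(R,y)-1)\\
&\leq\#(S\cup\crt)+2D-2\ \leq\ \#S-\#(S\cap\crt)+4(D-1).
\end{align*}
Thus $\#S\leq4$, with strict inequality if $S$ meets $\crt$.
\end{proof}

\begin{cor}\label{simple}
$C^*_r(J_R\setminus E_R)$ is simple. The quotient of $C^*_r(J_R)$ by this ideal is $Q(J_R\cap E_R)$, and it has the form stated in part b) of Theorem \ref{main}.
\end{cor}

\begin{proof}
Let $x\in J_R\setminus E_R$. By Lemma \ref{key} and \eqref{backward}, $\Ro(x)$ contains the whole backward orbit of one of its points, so it is dense in $J_R$. Simplicity follows from (T2) and Proposition \ref{pure}.

Lemmas \ref{exact} and \ref{isotropy} identify the quotient. For $x\in J_R\cap E_R$ we have $v(x)<\infty$ and $\K_x=M_n(\mathbb C)$ with $n\leq4$. If $x$ is not pre-periodic, its forward orbit is infinite and must leave $\Ro(x)$. By \eqref{forward}, $\Ro(x)$ then contains a critical point, and $n\leq3$.
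\end{proof}

\subsection{Nuclearity and the UCT}

The next proposition completes the proof of part b).

\begin{prop}\label{uct}
For every locally compact invariant set $X$, the algebra $A=C^*_r(X)$ is nuclear and satisfies the UCT.
\end{prop}

\begin{proof}
After a Fourier transformation, the regular representation of $A\rtimes_\gamma\T$ sends $a\in A^{(k)}$ to the tensor product of $a$ with the $k$-th power of the shift on $l^2(\Z)$, and it sends $C^*(\T)$ onto the diagonal operators $c_0(\Z)$. Hence, with matrix units $e_{ij}$,
\[
A\rtimes_\gamma\T\simeq B=\overline{\operatorname{span}}\,\{a\otimes e_{ij}:\ i,j\in\Z,\ a\in A^{(i-j)}\}\subseteq A\otimes\K .
\]
Put
\[
B_n=\overline{\operatorname{span}}\,\{f\otimes e_{ij}:\ |i|,|j|\leq n,\ f\in C_c(G_X(n+i,n+j))\}.
\]
By \eqref{rules} these are $C^*$-algebras which increase and have dense union in $B$.

The regular representations of $A$ give a faithful family of representations of $B_n$ on the spaces $l^2(s^{-1}(x)\times\{-n,\dots,n\})$, $x\in X$. A generator $f\otimes e_{ij}$ annihilates the basis vector $\delta_{(h,l)}$ when $l\neq j$, and
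\[
(f\otimes e_{ij})\,\delta_{(h,j)}=\sum_{s(g)=r(h)}f(g)\,\delta_{(gh,i)} .
\]
If $f(g)\neq0$, then $R^{n+i}\circ gh=R^{n+j}\circ h$. So for each germ $\phi$ at $x$, the vectors $\delta_{(h,j)}$ with $R^{n+j}\circ h=\phi$ span an invariant subspace. The whole space is the orthogonal sum of these subspaces, and each has dimension at most $(2n+1)D^{2n}$ by Lemma \ref{count}. Thus $B_n$ embeds in a product of matrix algebras of bounded size, and is of type I. By (T4) and (T5), the algebras $B$, $B\rtimes\Z\simeq A\otimes\K$ and $A$ are in the bootstrap class.
\end{proof}

\section{The structure of $C^*_r(F_R)$}\label{fatou}

We first recall the description of the dynamics on $F_R$ which results from Sullivan's theorem, the classification of periodic components and Shishikura's bound; see \cite{Mi} and \cite{Sh}. There are at most $2D-2$ cycles of components of $F_R$, and every component lands on one of them. The union of the components which land on a given cycle is a \emph{stable region} $\Omega$. It is open and $R^{-1}(\Omega)=\Omega$. Let $p$ be the length of the cycle. One of its components contains an open set $U$ such that $R^p(U)\subseteq U$ and $\Omega=\bigcup_nR^{-n}(U)$, and such that $R^p|_U$ is conformally conjugate to one of the following maps:
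\[
\begin{array}{lll}
\text{super-attractive:} & z\mapsto z^d\ \text{ on }\ |z|<\rho, & d\geq2,\ 0<\rho<1,\\
\text{attractive:} & z\mapsto\lambda z\ \text{ on }\ |z|<1, & 0<|\lambda|<1,\\
\text{parabolic:} & z\mapsto z+1\ \text{ on }\ \Real z>0, & \\
\text{Siegel:} & z\mapsto e^{2\pi i\theta}z\ \text{ on }\ |z|<1, & \theta\in\mathbb R\setminus\mathbb Q,\\
\text{Herman:} & z\mapsto e^{2\pi i\theta}z\ \text{ on }\ 1<|z|<\rho, & \theta\in\mathbb R\setminus\mathbb Q.
\end{array}
\]
In the first three cases the iterates of $R$ approach a periodic orbit, uniformly on compact subsets of $\Omega$, and we let $L$ be this orbit. In the last two cases $U$ is a whole component, and we let $L$ be the closure of $U\cup R(U)\cup\dots\cup R^{p-1}(U)$. In all five cases $L$ is compact, and
\begin{enumerate}
\item[(L1)] $R$ is injective on $L\cap\Omega$;
\item[(L2)] if $K\subseteq\Omega$ is compact, each neighbourhood of $L$ contains $R^n(K)$ for all large $n$.
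\end{enumerate}
Fix $\Omega$, and put $X=\Omega\setminus\I$ and $U'=U\setminus\I$.

\begin{lemma}\label{core}
\begin{enumerate}
\item[i)] $\I$ is the set of pre-critical or pre-periodic points of $F_R$. The set $U\cap\I$ is empty in the parabolic and Herman cases, and consists of the centre $z=0$ otherwise.
\item[ii)] $\Omega\cap\I$ is closed and discrete in $\Omega$ and is a finite union of restricted orbits. Moreover $C^*_r(\Omega)/C^*_r(X)\simeq Q(\Omega\cap\I)$.
\item[iii)] $C^*_r(X)$ is stably isomorphic to $C^*_r(G_\varphi)$, where $\varphi$ is the local homeomorphism $R^p:U'\to U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The pre-critical points form an invariant set, and so do the pre-periodic points. Conversely, by \eqref{forward}, the first critical or periodic point in the forward orbit of $x$, if there is one, lies in $\Ro(x)$. The set $U\cap\I$ can now be read off from the list of maps.

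ii) By \eqref{forward}, a point of $R^{-n}(U)\cap\I$ is critical for $R^n$ or lies in $R^{-n}(U\cap\I)$. So $\I$ has finite intersection with each of the open sets $R^{-n}(U)$, and these cover $\Omega$. Every periodic orbit in $\Omega$ meets $U\cap\I$. This gives the last column of the table in Theorem \ref{main}, and it shows that $\Omega\cap\I$ consists of finitely many restricted orbits. Now use Lemmas \ref{exact} and \ref{isotropy}.

iii) The forward orbit of a point $x\in X$ lies in $\Ro(x)$ and enters $U'$. By (T1) it is enough to show that $G_{U'}\simeq G_\varphi$. An element $g\in G_{U'}$ lies in some $G(i,j)$ with $j$ divisible by $p$. Then $R^i(r(g))=R^j(s(g))\in U$, so $p$ divides $i$ too. Conversely, when $\varphi^i(x)=\varphi^j(y)$, there is exactly one germ in $G(pi,pj)$ from $y$ to $x$, because $\varphi$ has no critical points. Hence $g\mapsto(r(g),c(g)/p,s(g))$ is a bijective homomorphism $G_{U'}\to G_\varphi$. It is a homeomorphism, since the local branches of $\varphi^{-i}\circ\varphi^j$ give a base for both topologies.
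\end{proof}

\subsection{Stability of the ideal}

\begin{lemma}\label{move}
Each $x\in X$ has an open neighbourhood $W_x\subseteq X$ such that for every compact set $K\subseteq X$ there is a transfer $W_x\to X\setminus K$.
\end{lemma}

\begin{proof}
The forward orbit of $x$ is infinite and lies in $\Ro(x)$. By Lemma \ref{key}, $\Ro(x)$ contains a point outside $P$. Its $D\geq2$ pre-images are in $\Ro(x)\setminus P$ by \eqref{backward}, and at most one of them is in $L$ by (L1). We can therefore choose
\[
y\in\Ro(x)\setminus(P\cup L).
\]
Let $\Delta\subseteq X$ be an open disc around $y$ whose closure misses $L$. By (L2), every compact set $K\subseteq\Omega$ satisfies
\begin{equation}\label{miss}
R^n(K)\cap\Delta=\emptyset\quad\text{for all large }n .
\end{equation}
With $K=\crt\cap\Omega$ this shows that $P\cap\Delta$ is finite, so after shrinking $\Delta$ we have $P\cap\Delta=\emptyset$. Then every $R^n$ is an unbranched covering over $\Delta$, and has an inverse branch $\chi_n$ on $\Delta$. This is a transfer, so it takes its values in $X$. By \eqref{miss}, $\chi_n(\Delta)$ misses any given compact subset of $X$ when $n$ is large. Choose a transfer $\eta$ from a neighbourhood $W_x$ of $x$ into $\Delta$. The transfers $\chi_n\circ\eta$ have the required property.
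\end{proof}

\begin{prop}\label{stable}
$C^*_r(X)$ is stable. Consequently $C^*_r(X)\simeq\K\otimes C^*_r(G_\varphi)$.
\end{prop}

\begin{proof}
Let $b\in C_c(G_X)$ and $K=r(\supp b)\cup s(\supp b)$. Choose real functions $h_1,\dots,h_m\in C_c(X)$, with $h_k$ supported in some $W_{x_k}$, such that $\sum_kh_k^2=1$ on $K$. By Lemma \ref{move} we can choose transfers $\eta_k:W_{x_k}\to X$, one after the other, so that the compact sets $K,\eta_1(\supp h_1),\dots,\eta_m(\supp h_m)$ are pairwise disjoint. Let $w_k\in C_c(G_X)$ take the value $h_k(z)$ at the germ of $\eta_k$ at $z$, and vanish elsewhere. Then $w=\sum_kw_k$ satisfies $w^*w=\sum_kh_k^2$ and $bw=0$. So $u=wb$ satisfies $u^*u=b^*b$ and $u^2=0$. The elements $b^*b$ are dense in the positive cone, and (T3) applies. The second assertion follows from part iii) of Lemma \ref{core}.
\end{proof}

It remains to show that $C^*_r(G_\varphi)$ is stably isomorphic to $M_\Omega$.

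\subsection{Super-attractive, attractive and parabolic regions}

In these cases there are coordinates $(t,\zeta)\in(0,\infty)\times Z$ on $U'$ in which
\[
\varphi(t,\zeta)=(t+1,\beta(\zeta)).
\]
With a fixed value of $\log\lambda$, they are
\[
\begin{array}{llll}
\text{super-attractive:} & z=\rho^{\,d^t}\zeta, & Z=\T, & \beta(\zeta)=\zeta^d,\\
\text{attractive:} & z=e^{t\log\lambda}\zeta, & Z=\T, & \beta=\id,\\
\text{parabolic:} & z=t+i\zeta, & Z=\mathbb R, & \beta=\id.
\end{array}
\]
In view of \eqref{trivialtorus}, $M_\Omega=MT(\beta)$ in all three cases.

\begin{prop}\label{torus}
$C^*_r(G_\varphi)$ is stably isomorphic to $MT(\beta)$.
\end{prop}

\begin{proof}
Since $\beta$ is surjective, $W=(0,2)\times Z$ meets every orbit. Let $H$ be the reduction of $G_\varphi$ to $W$. By (T1) it suffices to embed $MT(\beta)$ as a full hereditary subalgebra of $C^*_r(H)$. We use the notation of Section \ref{lochom}.

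\emph{The algebra $C^*_r(H)$.} The elements of $H$ are the triples $((t,\zeta),k,(t+k,\zeta'))$ with $(\zeta,k,\zeta')\in G_\beta$ and $t,t+k\in(0,2)$; thus $|k|\leq1$. For $f\in C_c(H)$ define $\Phi(f)\in C([0,1],M_2(O))$ by letting the entry $\Phi(f)(t)_{ij}\in O^{(j-i)}$, for $i,j\in\{0,1\}$, be the function
\[
(\zeta,j-i,\zeta')\mapsto f\big((t+i,\zeta),\,j-i,\,(t+j,\zeta')\big).
\]
The entry is zero if $t+i$ or $t+j$ lies outside $(0,2)$. The closed invariant sets $W\cap((t+\Z)\times Z)$, $t\in[0,1]$, cover $W$. The formula identifies the reduction of $H$ to such a set with an open subgroupoid of the product of $G_\beta$ and the pair groupoid on $\{0,1\}$, and $\Phi(f)(t)$ is the restriction of $f$ to this reduction. Hence $\Phi$ is a $*$-homomorphism, and it is isometric by the definition of the reduced norm. Its range lies in the $C^*$-algebra $\mathcal A$ of continuous functions
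\[
F:[0,1]\to\begin{pmatrix}O^{(0)}&O^{(1)}\\O^{(-1)}&O^{(0)}\end{pmatrix}
\]
such that $F(0)=\diag(0,a)$ and $F(1)=\diag(a,0)$ for one and the same $a\in O^{(0)}$. Joining the two diagonal entries end to end identifies $\mathcal A$, as a Banach space, with
\[
C_0\big((0,2),O^{(0)}\big)\oplus C_0\big((0,1),O^{(1)}\big)\oplus C_0\big((0,1),O^{(-1)}\big).
\]
The functions in $C_c(H)$ supported where $k=0$, $k=1$ and $k=-1$ have dense images in the respective summands. So $\Phi$ extends to an isomorphism $C^*_r(H)\simeq\mathcal A$.

\emph{The embedding.} The column
\[
T(t)=\begin{pmatrix}\sqrt t\,V\\ \sqrt{1-t}\end{pmatrix}
\]
satisfies $T^*T=1$. Therefore
\[
m\mapsto TmT^*=\begin{pmatrix}t\,VmV^*&\sqrt{t(1-t)}\,Vm\\ \sqrt{t(1-t)}\,mV^*&(1-t)\,m\end{pmatrix}
\]
is an injective $*$-homomorphism on $C([0,1],O^{(0)})$. The values of $TmT^*$ at $0$ and $1$ are $\diag(0,m(0))$ and $\diag(\widehat\beta(m(1)),0)$. So $TmT^*\in\mathcal A$ if and only if $m\in MT(\beta)$. For $F\in\mathcal A$ the function $T^*FT$ takes its values in $O^{(0)}$. It follows that the image of $MT(\beta)$ is $\{F\in\mathcal A:F=TT^*FTT^*\}$, which is hereditary.

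\emph{Fullness.} Choose a strictly positive function $\kappa\in C_0(Z)$. Then $m(t)=t\kappa+(1-t)\widehat\beta(\kappa)$ defines an element of $MT(\beta)$. Regard $F=TmT^*$ as a function on $H$. By \eqref{deaconu}, its restriction $F|_W$ to the units is strictly positive, and $F((t,\zeta),0,(t,\zeta'))=0$ unless $\beta^2(\zeta)=\beta^2(\zeta')$. Let $h\in C_c(W)$ be supported in the product of an interval of length less than $1$ and a set on which $\beta^2$ is injective. Then $hFh$ vanishes off the units, so $hFh=h^2F|_W$. These functions have no common zero in $W$. The ideal generated by $F$ therefore contains $C_0(W)$, and is all of $C^*_r(H)$.
\end{proof}

\subsection{Regions of Siegel or Herman type}

Here polar coordinates identify $U'$ with $\mathbb R\times\T$, and $\varphi$ with the homeomorphism $(t,\zeta)\mapsto(t,e^{2\pi i\theta}\zeta)$. The groupoid $G_\varphi$ is that of the corresponding action of $\Z$, so
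\[
C^*_r(G_\varphi)\simeq C_0(\mathbb R\times\T)\rtimes\Z\simeq C_0(\mathbb R)\otimes A_\theta .
\]

By Proposition \ref{stable} we now have $C^*_r(\Omega\setminus\I)\simeq\K\otimes M_\Omega$ for all five types of stable regions. Together with part ii) of Lemma \ref{core} this proves part c), and completes the proof of Theorem \ref{main}.

\end{document}
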